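\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Gr}{{\bf G}}
\newcommand{\Fl}{{\mathbb F}\ell_{\bf r}}
\newcommand{\Mq}{{\mathcal M}^q_{r,n}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Y}{{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Transversality by counting dimensions]{Transversality of simple
Schubert varieties by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14N10, 14M15, 14N15, 14N35}
\keywords{transversality, Schubert variety, positive characteristic}

\begin{abstract}
We give a short proof of Sottile's characteristic-free theorem that general
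codimension-1 Schubert varieties cut a Schubert variety transversally. One
dimension count and one tangent space computation handle all four of his
ambient spaces. In three of them the proof applies to an arbitrary subvariety.
\end{abstract}

\maketitle

\section*{Introduction}

An intersection number in the Schubert calculus counts distinct solutions only
when the Schubert varieties involved meet transversally. In characteristic
zero, Kleiman's theorem~\cite{Kl} guarantees this for general translates. That
theorem is false in positive characteristic, already on a grassmannian.

Sottile~\cite{So03} proved that general simple (codimension-1) Schubert
varieties nevertheless cut any Schubert variety transversally in four spaces:
the grassmannian, the flag manifold, the orthogonal grassmannian, and the space
of rational curves in a grassmannian. His proof degenerates the divisors one at
a time by the method of Schubert induction~\cite{So00}. It requires each limit
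to be multiplicity-free. For the first three spaces this comes from formulas of
Schubert, Monk, and Chevalley, and for the fourth from the ideals of quantum
Schubert varieties in Drinfeld's compactification~\cite{SS}.

Transversality for Schubert conditions of any codimension was later established
for grassmannians by Belkale~\cite{Be06} and Vakil~\cite{Va}, for their quantum
Schubert calculus by Belkale~\cite{Be08}, and recently for all flag manifolds
of type~A by Hodges and Yin~\cite[Theorem~1.3 and Corollary~1.4]{HY}. These
theorems allow many more conditions than we do, but none includes the
orthogonal grassmannian. We use none of them.

Here we prove all of Sottile's theorem with no degeneration, multiplication
formula, or compactification. Fix a smooth point $x$ of a $d$-dimensional
variety $Z$ in a grassmannian. The simple Schubert varieties through $x$ form
an irreducible family, and no non-zero vector is tangent to all of them. Hence
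some $d$ of them are transverse to $Z$ at $x$. Passing through $x$ imposes $d$
conditions on a $d$-tuple of these divisors, and by irreducibility, failing to
be transverse there imposes at least one more. Since $x$ moves in only $d$
dimensions, a general $d$-tuple is transverse to $Z$ everywhere. This is the
whole argument for three of the four spaces. On the flag manifold a divisor
constrains just one subspace of the flag, and a little more linear algebra is
needed.

The closest earlier work is Sottile's treatment of the grassmannian of lines
\cite[\S4]{So97}, which deduces transversality from one transverse point of an
irreducible incidence variety. Belkale~\cite{Be06} makes the same reduction,
and Purbhoo~\cite{Pu} also studies Schubert problems in a single tangent space.
The tangent space formula we use is well known. It appears in \cite[\S5]{So03},
where it shows that there are too few tangent hyperplanes for the criterion of
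Laksov and Speiser~\cite{LS} to apply. Our observation is that these
hyperplanes need only have zero intersection. The extra step for the flag
manifold is a form of Rado's theorem on independent transversals~\cite{Ra},
which we prove directly. The inequalities in that step also govern the
positivity of multidegrees~\cite{CCLMZ}.

Section 1 states the theorem, Section 2 gives the dimension count, and Section
3 applies it to the four spaces. Section 4, which is not needed for the proof,
records a Bertini-type consequence. The degenerations of~\cite{So03} also count
the solutions and produce real ones, and we do not address those further
results.

\section{Statement of results}

Let $\K$ be an infinite field and $V=\K^n$. We consider the following smooth
varieties $X$ and the hypersurfaces on them called {\it simple Schubert
varieties}.

\begin{enumerate}
\item[(i)]
 The grassmannian $\Gr(r,n)$ of $r$-planes in $V$, where $0<r<n$, with
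 \[
   \Omega(K):=\{H\mid H\cap K\neq 0\},\qquad K\in\Gr(n{-}r,n).
 \]
\item[(ii)]
 The manifold $\Fl$ of flags $E_1\subset\cdots\subset E_m$ in $V$ of
 dimensions $0<r_1<\cdots<r_m<n$, with, for each type $i=1,\ldots,m$,
 \[
   \Phi_i(K):=\{E_\bullet\mid E_i\cap K\neq 0\},\qquad K\in\Gr(n{-}r_i,n).
 \]
\item[(iii)]
 For $n=2r+1$ and $\operatorname{char}\K\neq2$, the orthogonal grassmannian
 $OG(r)$ of $r$-planes isotropic for a split non-degenerate symmetric form
 $\langle\ ,\ \rangle$ on $V$, with
 \[
   \Psi(K):=\{H\mid H\cap K\neq 0\},\qquad K\in OG(r).
 \]
\item[(iv)]
 The space $\Mq$ of maps $M\colon\PP^1\to\Gr(r,n)$ of degree $q\geq0$, with
 \[
   Z(t,K):=\{M\mid M(t)\cap K\neq 0\},\qquad
   (t,K)\in\PP^1\times\Gr(n{-}r,n).
 \]
\end{enumerate}

A Schubert variety of $\Fl$ is the closure of a Schubert cell, which is an
orbit of the stabilizer in $GL(V)$ of a complete flag. For the other three
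spaces we need no description of the Schubert varieties.

\begin{thm}[{\cite[Theorem 1.1]{So03}}]\label{T:main}
 Let $X$ be one of $\Gr(r,n)$, $\Fl$, $OG(r)$, and $\Mq$, and let $Z\subset X$
 be a Schubert variety of dimension $d$. If $Y_1,\ldots,Y_d$ are general simple
 Schubert varieties, of any prescribed types when $X=\Fl$, then the
 intersection $Z\cap Y_1\cap\cdots\cap Y_d$ is transverse.
\end{thm}

{\it Transverse} means that at each geometric point $x$ of the intersection
(which may be empty), $Z$ is smooth of dimension $d$, each $Y_j$ is smooth, and
\begin{equation}\label{E:transverse}
  T_xZ\cap T_xY_1\cap\cdots\cap T_xY_d\ =\ 0 .
\end{equation}
Smoothness of the $Y_j$ follows from the other conditions: each Zariski tangent
space $T_xY_j$ has codimension at most 1 in $T_xX$, so \eqref{E:transverse}
forces each to be a hyperplane. For the same reason, it suffices to
prove~\eqref{E:transverse} for any convenient scheme structure on the $Y_j$.

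{\it General} means that the parameters of $(Y_1,\ldots,Y_d)$ lie in some dense
open set. Each parameter space above contains an affine space over $\K$ as a
dense open subset, so its $\K$-points remain dense over the algebraic closure.
We therefore assume from now on that $\K$ is algebraically closed. Varieties
are reduced, but need not be irreducible.

\section{The method of counting dimensions}

\begin{lemma}\label{L:count}
 Let $A$ and $S$ be varieties with $S$ irreducible, and let
 $C\subset A\times S$ be closed. If every non-empty fibre of $C\to A$ has
 codimension greater than $\dim A$ in $S$, then a general point of $S$ is not
 in the image of $C$.
\end{lemma}

\begin{proof}
 The hypothesis gives $\dim C<\dim S$.
\end{proof}

A {\it family} on a variety $X$ is a closed subscheme $\Y\subset X\times S$,
where $S$ is an irreducible variety. Write $Y(s)\subset X$ for its
scheme-theoretic fibre over $s\in S$, and set $S(x):=\{s\in S\mid x\in Y(s)\}$.
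Call the family {\it separating} if, for every $x\in X$,
\begin{enumerate}
\item[(1)] $S(x)$ is irreducible and is not all of $S$, and
\item[(2)] no non-zero vector of $T_xX$ lies in $T_xY(s)$ for every
           $s\in S(x)$.
\end{enumerate}

Let $Z$ be a variety of dimension $d$. For each $j\in[d]:=\{1,\ldots,d\}$, let
$\pi_j\colon Z\to X_j$ be a morphism and $\Y_j\subset X_j\times S_j$ a
separating family. For $J\subset[d]$, let $\pi_J\colon Z\to\prod_{j\in J}X_j$
be the map with components $\pi_j$.

\begin{prop}\label{P:main}
 Let $Z^\circ\subset Z$ be a smooth open subset with $\dim(Z-Z^\circ)<d$, and
 suppose that
 \begin{equation}\label{E:rank}
   \rank d_x\pi_J\ \geq\ \dim\pi_J(Z^\circ)
   \qquad\text{for all $x\in Z^\circ$ and $J\subset[d]$.}
 \end{equation}
 Then for general $s=(s_1,\ldots,s_d)$, the scheme
 $\bigcap_j\pi_j^{-1}(Y_j(s_j))$ lies in $Z^\circ$ and has zero tangent space
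 at each of its points.
\end{prop}

\begin{proof}
Put $S:=\prod_jS_j$. A point $x\in Z$ lies in the intersection exactly when $s$
lies in $S(x):=\prod_jS_j(\pi_j(x))$. By (1), this set is irreducible of
codimension at least $d$ in $S$. Lemma~\ref{L:count} with $A=Z-Z^\circ$ shows
that the general intersection lies in $Z^\circ$.

Suppose that $\dim\pi_J(Z^\circ)<|J|$ for some $J$. Apply Lemma~\ref{L:count}
to the closure $A$ of $\pi_J(Z^\circ)$ and to
$C=\{(y,s)\mid y_j\in Y_j(s_j)\text{ for all }j\in J\}$, whose fibres have
codimension at least $|J|$. We find that the general intersection is empty, and
are done. By~\eqref{E:rank}, we may thus assume that $\rank d_x\pi_J\geq|J|$
for all $x\in Z^\circ$ and all $J$.

For $x\in Z^\circ$ and $s\in S(x)$, set
\[
  T_J(x,s)\ :=\ \{\varphi\in T_xZ\mid
     d_x\pi_j(\varphi)\text{ is tangent to }Y_j(s_j)\text{ for all }j\in J\}.
\]
This is the kernel of a Jacobian matrix of local equations, so its dimension is
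upper semicontinuous in $(x,s)$. Fix $x\in Z^\circ$. As $S(x)$ is irreducible,
one point $s\in S(x)$ minimizes $\dim T_J(x,s)$ for all $J$ at once. Write
$T_J:=T_J(x,s)$ for this $s$. We show by induction on $|J|$ that
\begin{equation}\label{E:codim}
  \codim(T_J,\,T_xZ)\ \geq\ |J| .
\end{equation}
This is clear when $J$ is empty, and it follows from the inductive hypothesis
if $T_J\subsetneq T_{J-\{j\}}$ for some $j\in J$. So suppose that
$T_J=T_{J-\{j\}}$ for every $j\in J$. Given $j\in J$, let $s'$ be obtained from
$s$ by replacing $s_j$ with any $s'_j\in S_j(\pi_j(x))$. Then
\[
  T_J(x,s')\ \subset\ T_{J-\{j\}}\ =\ T_J ,
\]
and equality holds by the choice of $s$. Hence $d_x\pi_j(T_J)$ is tangent to
every such $Y_j(s'_j)$, and it is zero by (2). Thus $T_J$ lies in the kernel of
$d_x\pi_J$, which has codimension at least $|J|$. This proves~\eqref{E:codim}.

In particular $T_{[d]}=0$. Now consider the closed subset
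\[
  C\ :=\ \{(x,s)\mid s\in S(x)\text{ and }T_{[d]}(x,s)\neq0\}
\]
of $Z^\circ\times S$. We have shown that its fibre over each $x$ is a proper
closed subset of the irreducible set $S(x)$, so it has codimension greater than
$d$ in $S$. Lemma~\ref{L:count} with $A=Z^\circ$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

In cases (i), (iii), and (iv), take every $\pi_j$ to be the inclusion
$Z\hookrightarrow X$, and take $Z^\circ$ to be the set of points where $Z$ is
smooth of dimension $d$. Then \eqref{E:rank} holds trivially, and by
Proposition~\ref{P:main} we need only check that the simple Schubert varieties
form a separating family. In case (ii) the families come from case (i), and we
need only check~\eqref{E:rank}.

We always express the condition $H\cap K\neq0$ by the equation
\begin{equation}\label{E:wedge}
  h_1\wedge\cdots\wedge h_r\wedge\kappa\ =\ 0,
\end{equation}
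where $h_1,\ldots,h_r$ is a basis of $H$ and $\kappa$ is the wedge product of a
basis of $K$. This gives our families their scheme structure. Recall that
$T_H\Gr(r,n)=\Hom(H,V/H)$.

\begin{lemma}\label{L:tangent}
 Let $K\subset V$ be a subspace such that $H\cap K$ is a line, spanned by $v$.
 If $\varphi\in\Hom(H,V/H)$ is tangent to the subscheme~\eqref{E:wedge} of
 $\Gr(r,n)$, then $\varphi(v)\in(H+K)/H$.
\end{lemma}

\begin{proof}
 Take $h_1=v$ and lift each $\varphi(h_i)$ to $w_i\in V$. Since
 $h_1\wedge\kappa=0$, modulo $\epsilon^2$ we have
 \[
  (h_1+\epsilon w_1)\wedge\cdots\wedge(h_r+\epsilon w_r)\wedge\kappa
  \ =\ \epsilon\, w_1\wedge h_2\wedge\cdots\wedge h_r\wedge\kappa .
 \]
 As $h_2\wedge\cdots\wedge h_r\wedge\kappa$ is the wedge product of a basis of
 $H+K$, this vanishes only if $w_1\in H+K$.
\end{proof}

\subsection{The grassmannian}\label{S:grass}
The set $S(H)=\{K\mid H\cap K\neq0\}$ is itself a simple Schubert variety of
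$\Gr(n{-}r,n)$, hence an irreducible hypersurface. This is (1).

For (2), let $0\neq\varphi\in\Hom(H,V/H)$. Choose $v\in H$ with
$\varphi(v)=w+H$ and $w\notin H$, and choose a hyperplane $\Lambda\subset V$
containing $H$ but not $w$. Let $K$ be spanned by $v$ and a complement to $H$
in $\Lambda$. Then $\dim K=n-r$, $H\cap K=\K v$, and $w\notin\Lambda=H+K$. By
Lemma~\ref{L:tangent}, $\varphi$ is not tangent to $\Omega(K)$.\qed

\subsection{The flag manifold}
Let $i_1,\ldots,i_d$ be the prescribed types, and define
$\pi_j\colon Z\to\Gr(r_{i_j},n)$ by $E_\bullet\mapsto E_{i_j}$. Then
$Z\cap\Phi_{i_j}(K)=\pi_j^{-1}(\Omega(K))$, and the $\Omega(K)$ form a
separating family by \S\ref{S:grass}. Let $Z^\circ$ be the open Schubert cell
of $Z$. It is an orbit of the group $B$ of invertible elements in the algebra
$\mathfrak b$ of endomorphisms preserving a complete flag.

To check~\eqref{E:rank}, fix $x=E_\bullet\in Z^\circ$ and $J\subset[d]$, and
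consider the linear space
\[
  \mathfrak a\ :=\ \{a\in\mathfrak b\mid
      aE_{i_j}\subset E_{i_j}\text{ for all }j\in J\}.
\]
The map $f\colon b\mapsto\pi_J(bx)$ sends $B$ onto $\pi_J(Z^\circ)$. Its fibres
are the cosets of $B\cap\mathfrak a$, a non-empty open subset of $\mathfrak a$,
so $\dim\pi_J(Z^\circ)=\dim\mathfrak b-\dim\mathfrak a$. The differential of
$f$ at the identity sends $a\in\mathfrak b$ to the induced maps
$E_{i_j}\to V/E_{i_j}$ for $j\in J$. Its kernel is $\mathfrak a$, so its rank
is also $\dim\mathfrak b-\dim\mathfrak a$. Since it factors through $d_x\pi_J$,
we obtain~\eqref{E:rank}.\qed

\subsection{The orthogonal grassmannian}
Here $S(H)$ is the simple Schubert variety $\Psi(H)$, which gives (1).

For (2), let $0\neq\varphi\in T_HOG(r)\subset\Hom(H,V/H)$, and again choose
$v\in H$ with $\varphi(v)=w+H$ and $w\notin H$. Both $H$ and
$H^\perp\cap w^\perp$ are proper subspaces of $H^\perp$, so some $z\in H^\perp$
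lies in neither. Since $H$ is maximal isotropic, $\langle z,z\rangle\neq0$.
Thus $\Lambda:=z^\perp$ is a non-degenerate space of dimension $2r$ containing
$H$ but not $w$. Extend a basis $v=h_1,h_2,\ldots,h_r$ of $H$ to a hyperbolic
basis of $\Lambda$ by vectors $f_1,\ldots,f_r$, so that
$\langle h_i,f_j\rangle=\delta_{ij}$ and $\langle f_i,f_j\rangle=0$. Then
$K:=\Span(v,f_2,\ldots,f_r)$ is isotropic, $H\cap K=\K v$, and
$H+K\subset\Lambda$. By Lemma~\ref{L:tangent}, $\varphi$ is not tangent to
$\Psi(K)$.\qed

\subsection{The space of rational curves}
The projective variety
\[
  S(M)\ =\ \{(t,K)\mid M(t)\cap K\neq0\}
\]
maps onto $\PP^1$, and each fibre is an irreducible hypersurface in
$\Gr(n{-}r,n)$. So $S(M)$ is an irreducible hypersurface, which is (1).

A tangent vector $\varphi$ to $\Mq$ at $M$ is a section of $M^*T\Gr(r,n)$, and
the differential of evaluation at $t$ sends it to $\varphi(t)$. If
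$\varphi\neq0$, choose $t$ with $\varphi(t)\neq0$. By \S\ref{S:grass}, there is
an $\Omega(K)$ through $M(t)$ to which $\varphi(t)$ is not tangent. Its inverse
image $Z(t,K)$ passes through $M$, and $\varphi$ is not tangent to it. This is
(2), and Theorem~\ref{T:main} is proved.\qed

\section{Some more transversality}

Sottile asks in the introduction of~\cite{So03} for a Bertini-type theorem for
simple Schubert varieties of a grassmannian. Our argument gives one for generic
transversality, that is, transversality along a dense subset of each component
of the intersection.

\begin{thm}\label{T:bertini}
 Let $X$ be $\Gr(r,n)$, $OG(r)$, or $\Mq$ over an algebraically closed field,
 and let $Z\subset X$ be any irreducible subvariety of dimension $d$. For
 $k\leq d$ and general simple Schubert varieties $Y_1,\ldots,Y_k$, the
 intersection $Z\cap Y_1\cap\cdots\cap Y_k$ is generically transverse.
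\end{thm}

\begin{proof}
 Let $S$ parameterize the simple Schubert varieties, and let
 $C\subset Z\times S^k$ consist of the pairs $(x,s)$ such that $x$ is a
 non-transverse point of the intersection given by $s$. By (1), each fibre of
 $C\to Z$ has codimension at least $k$ in $S^k$. At a smooth point $x$ of $Z$,
 condition (2) lets us choose $Y_1,\ldots,Y_k$ through $x$ in turn, each
 lowering the dimension of the common tangent space. So the fibre over $x$ has
 codimension greater than $k$. Hence $\dim C<\dim S^k+d-k$, and a general fibre
 of $C\to S^k$ is empty or has dimension less than $d-k$. But every component
 of the intersection has dimension at least $d-k$.
\end{proof}

The theorem fails on the flag manifold, so hypothesis~\eqref{E:rank} cannot be
dropped from Proposition~\ref{P:main}.

\begin{example}
 In characteristic $p>0$, the flags in $\K^3$ given by
 \[
   E_1=\Span(e_1+t^pe_2),\qquad E_2=\Span(e_1+t^pe_2,\ e_3+te_2)
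 \]
 form a smooth curve with coordinate $t$. A general $\Phi_1(K)$ cuts this curve
 in the scheme $a+bt^p=0$ with $b\neq0$, which is one point of
 multiplicity~$p$.
\end{example}

\end{document}
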